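\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Ohat}{\widehat{\OO}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ini}{in}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
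\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\usepackage{hyperref}

\begin{document}

\title{N\'eron-Severi groups and the $p$-adic logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maulik and Poonen proved that in a $p$-adic family of smooth proper varieties with good reduction, the points where the Picard number exceeds its generic value form a nowhere dense set. This implies Andr\'e's theorem that over any algebraically closed field of characteristic~$0$, some closed fiber of a smooth proper family has the generic Picard number. We give a short proof of both theorems in full generality, using no crystalline cohomology, de Rham cohomology, or Hodge theory. The logarithm turns the obstruction to lifting a line bundle into a tuple of power series, and a count modulo~$p$ produces a polydisk on which no nonzero obstruction has a zero.
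\end{abstract}

\maketitle

%**********************************************************************
\section{Introduction}\label{S:introduction}

\subsection{Picard numbers in a family}

Let $\calX \to B$ be a smooth proper morphism, with $B$ an irreducible variety with generic point $\eta$. Each geometric fiber $\calX_b$ has a Picard number $\rho(\calX_b)$, the rank of its N\'eron-Severi group. This number is never less than that of the geometric generic fiber $\calX_{\bar\eta}$, but it can be greater along infinitely many subvarieties of $B$. Over a countable field, those subvarieties might conceivably contain every closed point. Y.~Andr\'e showed that in characteristic~$0$ they do not.

\begin{theorem}[{\cite[Th\'eor\`eme~5.2]{Andre}; see also \cite[Theorem~1.1]{MP}}]
\label{T:global}
Suppose that $\calX \to B$ is a smooth proper morphism whose base is an irreducible variety over an algebraically closed field $k$ of characteristic~$0$. Then $\rho(\calX_b)=\rho(\calX_{\bar\eta})$ for at least one $b \in B(k)$.
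\end{theorem}

D.~Maulik and B.~Poonen deduced this from a stronger $p$-adic statement.

\begin{setup}
\label{setup}
Fix a complete discretely valued field $K$ of characteristic~$0$ whose residue field $\kk$ is perfect of characteristic $p>0$. Write $C$ for the completion of an algebraic closure $\Kbar$, and $\calO_K \subset \calO_C$ for the valuation rings. Fix a smooth proper morphism $\calX \to B$, where $B$ is an irreducible scheme, separated and of finite type over $\calO_K$, with generic point $\eta$.
\end{setup}

\begin{theorem}[{\cite[Theorem~1.7]{MP}}]
\label{T:local}
In Setup~\ref{setup}, the points $b \in B(\calO_C)$ at which the $C$-variety $\calX_b$ satisfies $\rho(\calX_b)>\rho(\calX_{\bar\eta})$ form a nowhere dense subset of $B(\calO_C)$ in the analytic topology.
\end{theorem}

The purpose of this article is to give a simpler proof of these two theorems.

\begin{remark}
Andr\'e's proof of Theorem~\ref{T:global}, which builds on work of T.~Terasoma~\cite{Terasoma}, combines Deligne's global invariant cycle theorem with a form of Hilbert irreducibility. It does not give Theorem~\ref{T:local}: see \cite[\S8]{MP}. For projective families over $\Qbar$, Theorem~\ref{T:global} follows also from the work of G.~Baldi, G.~Binyamini, and D.~Urbanik on Hodge generic points~\cite{BBU}, which rests on Hodge theory and $G$-functions. G.~Yamashita~\cite{Yamashita} extended the crystalline method of~\cite{MP} to semistable families. Analogues in characteristic~$p$ are due to E.~Ambrosi~\cite{Ambrosi} and A.~Christensen~\cite{Christensen}.
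\end{remark}

\subsection{The logarithmic approach}

We keep the plan of Maulik and Poonen. They restrict the family to a polydisk so small that all fibers have the same reduction $Y$. To each class in $\NS Y$ they attach a tuple of power series, vanishing where a multiple of the class lifts. Then they find an open set on which no nonzero tuple of this kind has a zero. We replace both of the main steps.

In \cite[\S4]{MP}, the power series come from crystalline Chern classes. This requires convergent isocrystals, the comparison with de Rham cohomology in families, Deligne's theorem on base change for the Hodge filtration, and the lifting criterion of P.~Berthelot and A.~Ogus \cite[Theorem~3.8]{BO}. Our observation is that the obstruction to lifting never needs to be identified with a Chern class. Lift the transition functions of a line bundle arbitrarily, and take the logarithm of the resulting $2$-cocycle. This gives a class in $\HH^2(\OO)$, and over a polydisk such a class is already a tuple of power series. Its denominators are bounded independently of the line bundle, so it is zero on the divisible group $\Pic^0 Y$.

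In \cite[\S5]{MP}, the open set is found by an induction and a choice of coordinates whose valuations have distinct large prime denominators. We use instead that the integral elements of a finite-dimensional $\Q$-vector space of power series have only finitely many reductions modulo~$p$.

\begin{remark}
The use of the logarithm to study deformations of line bundles is old. It occurs in the proof of the Berthelot--Ogus criterion itself and in Deligne's work on lifting K3 surfaces~\cite{Deligne}, and W.~Kai~\cite{Kai} studies the corresponding map on $\HH^1$. Our count modulo~$p$ takes the place of the compactness of $\Z_p^n$ in \cite[\S5]{MP}. A related argument, that a compact family has too few reductions to cover $\Aff^n(\overline{\F}_p)$, is used by Y.~Fu \cite[\S3]{Fu} in a different problem. The material of Section~\ref{S:NS} is standard, and the passages from $\Kbar$-points to $C$-points and from Theorem~\ref{T:local} to Theorem~\ref{T:global} are adapted from \cite[\S6]{MP}. No result of~\cite{MP} is assumed.
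\end{remark}

\begin{remark}
The argument is specific to line bundles. It says nothing about the conditional results for cycles of higher codimension in \cite[\S9]{MP}.
\end{remark}

\subsection{Outline of the article}

Sections \ref{S:notation} and~\ref{S:NS} collect the background. Section~\ref{S:log} constructs the obstruction, and Section~\ref{S:zeros} proves the lemma on power series. Section~\ref{S:proofs} combines the two to treat a family over a polydisk, and then deduces Theorems \ref{T:local} and~\ref{T:global}.

%**********************************************************************
\section{Notation and conventions}\label{S:notation}

Varieties are separated and of finite type over a field; they need not be reduced or irreducible. For an abelian group $M$, put $M_\Q := M \otimes \Q$. A \defi{geometric point} of a scheme $S$ is a point $s$ with values in an algebraically closed field, and $X_s$ is the fiber of an $S$-scheme $X$ above it. If $s \in S$, then $\bar{s}$ is a geometric point lying over $s$. In Setup~\ref{setup}, the field $C$ is algebraically closed, and $B(\calO_C)$ is an open subset of $B(C)$.

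Two standard facts will be referred to by name.

\smallskip\noindent
\emph{Base change.} If $X$ is proper and flat over a ring $A$, and every $\HH^i(X,\OO_X)$ is a free $A$-module, then $\HH^i(X,\OO_X) \otimes_A A' \simeq \HH^i(X_{A'},\OO_{X_{A'}})$ for every $A$-algebra $A'$. Indeed, a finite affine cover gives a bounded \v{C}ech complex of flat modules with free cohomology.

\smallskip\noindent
\emph{The inverse function theorem} (cf.~\cite[Theorem~2.1.1]{Igusa}). Let $L$ be a complete field with $K \subseteq L \subseteq C$, let $t \colon U \to \Aff^d_L$ be an \'etale morphism of $L$-varieties, and let $b_0 \in U(L)$. Then $t$ maps some open neighborhood of $b_0$ in $U(C)$ homeomorphically onto an open subset of $C^d$. Near $b_0$, each regular function on $U$ is given by a convergent power series in $t-t(b_0)$ with coefficients in~$L$.

%**********************************************************************
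\section{Background on N\'eron-Severi groups}\label{S:NS}

Let $Y$ be a smooth proper variety over an algebraically closed field. The group $\Pic^0 Y$ of algebraically trivial line bundles is the group of points of an abelian variety \cite[\S8.4, Theorem~3]{BLR}, so it is divisible. The quotient $\NS Y := \Pic Y/\Pic^0 Y$ is finitely generated \cite[XIII.5.1]{SGA6}. Being the component group of the Picard scheme, it does not change when the algebraically closed ground field is enlarged; we use this without comment.

Recall also that a smooth scheme over a discrete valuation ring is regular, so every line bundle on its generic fiber extends to it: take closures of divisors.

\begin{lemma}
\label{L:kernel}
Let $S$ be a connected noetherian scheme on which some prime $\ell$ is invertible, and let $f \colon X \to S$ be smooth and proper. For each geometric point $s$ of $S$, consider the restriction map
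\[
	r_s \colon (\Pic X)_\Q \to (\NS X_s)_\Q.
\]
\begin{enumerate}[\upshape (a)]
\item The kernel of $r_s$ is independent of $s$.
\item If $r_s$ is surjective, then $\rho(X_s) \le \rho(X_{s'})$ for every geometric point $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kummer sequence embeds $(\NS X_s)/\ell^n = (\Pic X_s)/\ell^n$ in the \'etale cohomology group $\HH^2(X_s,\mu_{\ell^n})$. The class there of $\LL \in \Pic X$ is the value at $s$ of a global section of $\mathrm{R}^2 f_* \mu_{\ell^n}$, and this sheaf is locally constant since $f$ is smooth and proper \cite[VI.4.2]{Milne}. So whether $\LL$ maps to $0$ in $\varprojlim_n (\NS X_s)/\ell^n = \NS X_s \otimes \Z_\ell$ does not depend on~$s$. Applying this to the powers of $\LL$ proves~(a), and (b) follows.
\end{proof}

\begin{corollary}
\label{C:semicontinuity}
Let $S$ be a variety in characteristic~$0$, and let $X \to S$ be smooth and proper. If $s,t \in S$ and $s$ lies in the closure $Z$ of $t$, then $\rho(X_{\bar{t}}) \le \rho(X_{\bar{s}})$.
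\end{corollary}

\begin{proof}
Assume that $s \ne t$. Choose a finite extension $L$ of the residue field of $t$ such that line bundles on $X_L$ generate $\NS X_{\bar{t}}$. Some discrete valuation ring $A$ with fraction field $L$ dominates the local ring of the integral scheme $Z$ at $s$ \cite[II.7.1.7]{EGA}. The line bundles extend to $X_A$, so Lemma~\ref{L:kernel}(b) applies over $\Spec A$.
\end{proof}

%**********************************************************************
\section{The obstruction to lifting a line bundle}\label{S:log}

In this section, $A$ is a noetherian ring that is $p$-adically complete and $p$-torsion-free, and $I$ is the radical of $pA$. For an $A$-scheme $X$, put $X_0 := X_{A/I}$.

\begin{proposition}
\label{P:log}
For each proper flat $A$-scheme $X$ there is a homomorphism
\[
	\delta_X \colon \Pic X_0 \to \HH^2(X,\OO_X)_\Q
\]
with the following properties.
\begin{enumerate}[\upshape (a)]
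\item We have $\delta_X(\LL)=0$ if and only if $\LL^{\otimes m}$ lifts to a line bundle on $X$ for some $m \ge 1$.
\item It commutes with pullback along $X_{A'} \to X$, for any homomorphism from $A$ to a ring $A'$ satisfying the same hypotheses.
\item It is zero on every divisible subgroup of $\Pic X_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Ohat := \varprojlim_n \OO_X/p^n$, viewed as a sheaf on the space $X_0$. Its sections over an affine open set form a $p$-adically complete ring, which is $p$-torsion-free by flatness. Since $X$ is proper over $A$, Grothendieck's existence and comparison theorems \cite[III.5.1.6 and III.5.1.2]{EGA} say that completion gives isomorphisms
\[
	\Pic X \simeq \HH^1(X_0,\Ohat^\times)
	\qquad\text{and}\qquad
	\HH^2(X,\OO_X) \simeq \HH^2(X_0,\Ohat).
\]
Put $\GG := 1+I\Ohat$. From $1 \to \GG \to \Ohat^\times \to \OO_{X_0}^\times \to 1$ we obtain an exact sequence
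\begin{equation}
\label{E:exact}
	\Pic X \longrightarrow \Pic X_0 \stackrel{\partial}{\longrightarrow} \HH^2(X_0,\GG).
\end{equation}

The series $\log$ and $\exp$ define inverse isomorphisms between $1+p^2\Ohat$ and $p^2\Ohat$. Since $p \in I$, the $p$th power map sends $1+I^j\Ohat$ into $1+I^{j+1}\Ohat$ for each $j \ge 1$. Some power of $I$ lies in $p^2A$, so there is an $N \ge 1$ such that the $N$th power map sends $\GG$ into $1+p^2\Ohat$. Define
\[
	\theta \colon \GG \to \Ohat, \qquad g \mapsto \log(g^N).
\]
The kernel of $\theta$ is killed by $N$. Its cokernel is killed by $Np^2$, because $\theta(\exp(p^2x))=Np^2x$. Hence $\theta$ induces an isomorphism $\HH^2(X_0,\GG)_\Q \simeq \HH^2(X,\OO_X)_\Q$. Set
\[
	\delta_X := \frac{1}{N}\, \theta \circ \partial.
\]

Now $\delta_X(\LL)=0$ exactly when $\partial\LL$ is torsion, so (a) follows from~\eqref{E:exact}. The map $\delta_X$ does not depend on $N$, and every step is compatible with pullback, so (b) holds. Finally, $N\delta_X$ takes values in the image $M$ of $\HH^2(X,\OO_X)$ in $\HH^2(X,\OO_X)_\Q$. This is a finitely generated $A$-module, so $\bigcap_n p^nM=0$ by Krull's intersection theorem. This proves~(c).
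\end{proof}

%**********************************************************************
\section{Zeros of power series}\label{S:zeros}

Let $K$ be as in Setup~\ref{setup}, and assume in this section that $\kk$ is algebraically closed. Let $\pi$ be a uniformizer of $K$. Let
\[
	R := \calO_K\langle z_1,\ldots,z_d\rangle
\]
be the ring of power series over $\calO_K$ whose coefficients tend to~$0$. It is the $p$-adic completion of $\calO_K[z_1,\ldots,z_d]$, and is a noetherian domain with $R/\pi R = \kk[z] := \kk[z_1,\ldots,z_d]$. Each $u \in \calO_C^d$ gives an evaluation map $R \to C$, and hence a geometric point of $\Spec R$. For $a \in \kk^d$, the \defi{residue polydisk} $D_a$ is the nonempty open set of all $u \in \calO_C^d$ reducing to $a$.

\begin{lemma}
\label{L:zeros}
Let $\Lambda$ be a finite-dimensional $\Q$-subspace of $R_\Q^n$. Then there exists $a \in \kk^d$ such that $\lambda(u) \ne 0$ for all nonzero $\lambda \in \Lambda$ and all $u \in D_a$.
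\end{lemma}

\begin{proof}
Elements of $\Lambda \cap R^n$ that are $\F_p$-independent in $R^n/pR^n$ are $\Q$-independent, since a relation over $\Q$ can be scaled to have coprime integer coefficients. So the image of $\Lambda \cap R^n$ in $R^n/pR^n$ is finite.

Let $\Sigma := \Lambda \cap (R^n - pR^n)$. Write each $\lambda \in \Sigma$ as $\pi^j\mu$ with $\mu \in R^n - \pi R^n$, and let $\ini(\lambda)$ be the reduction of $\mu$, a nonzero element of $\kk[z]^n$. Since $\pi^{j+1}$ divides $p$, the class of $\lambda$ modulo $p$ determines $\ini(\lambda)$. Thus only finitely many tuples $\ini(\lambda)$ occur. As $\kk$ is infinite, we can choose $a \in \kk^d$ at which none of them vanishes.

If $\lambda \in \Sigma$ and $u \in D_a$, then $\pi^{-j}\lambda(u)$ reduces to $\ini(\lambda)(a) \ne 0$, so $\lambda(u) \ne 0$. Every nonzero element of $\Lambda$ lies in $p^i\Sigma$ for some $i \in \Z$, so we are done.
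\end{proof}

%**********************************************************************
\section{Proof of the theorems}\label{S:proofs}

\subsection{Families over a polydisk}

\begin{proposition}
\label{P:polydisk}
With notation as in Section~\ref{S:zeros}, let $X$ be a smooth proper $R$-scheme, with geometric generic fiber $X_{\bar\xi}$. Assume that
\begin{enumerate}[\upshape (i)]
\item the $\kk[z]$-scheme $X_0 = X_{R/\pi R}$ is isomorphic to $Y \times_\kk \Aff^d_\kk$ for some $\kk$-variety $Y$, and
\item every $\HH^i(X,\OO_X)_\Q$ is a free $R_\Q$-module.
\end{enumerate}
Then there exists $a \in \kk^d$ such that $\rho(X_u) \le \rho(X_{\bar\xi})$ for all $u \in D_a \cap \Kbar^d$.
\end{proposition}

\begin{proof}
Choose a basis of $\HH^2(X,\OO_X)_\Q$, and let $\delta$ be the composition
\[
	\Pic Y \longrightarrow \Pic X_0 \stackrel{\delta_X}{\longrightarrow} \HH^2(X,\OO_X)_\Q \simeq R_\Q^n,
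\]
where the first map is pullback along the projection. By Proposition~\ref{P:log}(c), $\delta$ factors through $\NS Y$, so its image spans a finite-dimensional $\Q$-vector space $\Lambda$. Choose $a$ as in Lemma~\ref{L:zeros}.

Let $u \in D_a \cap \Kbar^d$. Choose a finite extension $L$ of $K$ containing the coordinates of $u$, and let $X'$ be the base extension of $X$ by the evaluation map $R \to \calO_L$. The geometric generic fiber of $X'$ is $X_u$, and its special fiber is $Y \times \{a\} = Y$. After enlarging $L$, we may assume that $\NS X_u$ is generated by line bundles on $X'_L$, and hence by line bundles on~$X'$.

Let $\LL \in \Pic X'$, and put $\lambda := \delta(\LL|_Y)$. By (ii) and base change, the pullback map $\HH^2(X,\OO_X)_\Q \to \HH^2(X',\OO_{X'})_\Q$ is identified with the map $R_\Q^n \to L^n$ given by evaluation at~$u$. Parts (b) and (a) of Proposition~\ref{P:log} therefore give
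\[
	\lambda(u) = \delta_{X'}(\LL|_Y) = 0.
\]
By the choice of $a$, this forces $\lambda=0$. Now Proposition~\ref{P:log}(a), applied to $X$, gives $m \ge 1$ and $\MM \in \Pic X$ such that $\MM|_{X'}$ and $\LL^{\otimes m}$ have isomorphic restrictions to $Y$. By Lemma~\ref{L:kernel}(a) over $\Spec \calO_L$, they have the same class in $(\NS X_u)_\Q$.

Thus $(\Pic X)_\Q \to (\NS X_u)_\Q$ is surjective, and Lemma~\ref{L:kernel}(b) over $\Spec R$ gives the result.
\end{proof}

\subsection{The $p$-adic theorem}

It remains to place a polydisk inside a given open subset of $B(\calO_C)$. We use the following well-known fact to choose its center.

\begin{lemma}
\label{L:density}
Let $F$ be a dense algebraically closed subfield of $C$. If $U$ is a dense open subvariety of an $F$-variety $Z$, then $U(F)$ is dense in $Z(C)$ in the analytic topology.
\end{lemma}

\begin{proof}
We may assume that $Z$ is integral and, after shrinking $U$, that there is an \'etale morphism $t \colon U \to \Aff^d_F$. Then $t \colon U(C) \to C^d$ is open and $t^{-1}(F^d)=U(F)$, so $U(F)$ is dense in $U(C)$. Any $x \in Z(C)-U(C)$ lies on an irreducible curve in $Z_C$ that meets $U_C$ \cite[\S6, Lemma]{Mumford}. Let $\Gamma$ be its normalization. Only finitely many points of $\Gamma(C)$ map outside $U(C)$, and $\Gamma(C)$ has no isolated points, by the inverse function theorem. So $x$ is in the closure of $U(C)$.
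\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Given a nonempty open set $W \subseteq B(\calO_C)$, we must find a nonempty open set $V \subseteq W$ such that $\rho(\calX_b) \le \rho(\calX_{\bar\eta})$ for all $b \in V$. Every $\calO_C$-point factors through an affine open subscheme of $B_{\mathrm{red}}$, so we may assume that $B$ is an integral closed subscheme of $\Spec \calO_K[x_1,\ldots,x_r]$. Since $W$ is nonempty, $B_K$ is an integral $K$-variety with generic point~$\eta$.

By generic smoothness and generic freeness, there is a nonzero regular function $h$ on $B_K$ such that $U := \{h \ne 0\} \subseteq B_K$ has an \'etale morphism $t \colon U \to \Aff^d_K$, and every $\HH^i(\calX_U,\OO_{\calX_U})$ is free over $\OO(U)$. By Lemma~\ref{L:density}, there is a point $b_0 \in W \cap U(\Kbar)$. Let $K'$ be the closure in $C$ of the maximal unramified extension of $K(b_0)$. It is complete and discretely valued, its residue field is algebraically closed, and $C$ is the completion of its algebraic closure. Define $\pi$ and $R$ as in Section~\ref{S:zeros}, with $K'$ in place of $K$.

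Use the inverse function theorem to expand each $x_i$ as a convergent power series in $t-t(b_0)$ over $K'$, and substitute $t-t(b_0)=\pi^e z$. For large $e$, the resulting series lies in $x_i(b_0)+\pi R$. These series satisfy the equations of $B$, so they define a morphism $\varphi \colon \Spec R \to B$ that is constant modulo~$\pi$. Increasing $e$, we may assume also that $\varphi$ maps $\calO_C^d$ homeomorphically onto an open subset of $W$, and that $h \circ \varphi \in h(b_0)(1+\pi R)$. Then $\varphi$ maps $\Spec R_\Q$ into $U$, and
\begin{equation}
\label{E:coordinates}
	t \circ \varphi = t(b_0)+\pi^e z.
\end{equation}
In particular, $\varphi$ maps the generic point of $\Spec R$ to a point of $U$ above the generic point of $\Aff^d_K$, that is, to $\eta$.

The pullback of $\calX$ by $\varphi$ satisfies hypothesis (i) of Proposition~\ref{P:polydisk} since $\varphi$ is constant modulo $\pi$, and hypothesis (ii) by base change from $U$. Let $a$ be as in that proposition, and put $V := \varphi(D_a)$. If $b=\varphi(u)$ lies in $V \cap B(\Kbar)$, then $u$ is algebraic over $K'$ by~\eqref{E:coordinates}, so $\rho(\calX_b) \le \rho(\calX_{\bar\eta})$.

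Finally, let $b \in V$ be arbitrary, and let $Z$ be the Zariski closure of its image in $B_\Kbar$. The set $V \cap Z(C)$ is open in $Z(C)$ and contains $b$, so by Lemma~\ref{L:density} it contains some $b' \in Z(\Kbar)$. Corollary~\ref{C:semicontinuity} and the previous paragraph give $\rho(\calX_b) \le \rho(\calX_{b'}) \le \rho(\calX_{\bar\eta})$.
\end{proof}

\subsection{Andr\'e's theorem}

\begin{proof}[Proof of Theorem~\ref{T:global}]
We may assume that $B$ is affine. Spread out $\calX \to B$, together with one point of $B(k)$, over a finitely generated subring $A$ of $k$ \cite[IV.8.8.2, IV.8.10.5, IV.17.7.8]{EGA}. After localizing $A$, this gives a smooth proper morphism $\calX_A \to B_A$, where $B_A$ is a flat affine $A$-scheme of finite type with an $A$-point. By Noether normalization, we may assume also that $A$ is a finite extension of a polynomial ring $\Z[1/m][y_1,\ldots,y_s]$.

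Choose a prime $p \nmid m$, and send the $y_i$ to algebraically independent elements of the uncountable ring $\Z_p$. Let $F$ be the algebraic closure of $\Frac A$ in $k$, and extend the resulting embedding of $\Q(y_1,\ldots,y_s)$ to an embedding $F \hookrightarrow \Qbar_p$. The generators of $A$ become integral over $\Z_p$, so $A$ maps into $\calO_K$ for some finite extension $K$ of $\Q_p$.

The base extension of $B_A$ to $\calO_K$ is flat with geometrically irreducible generic fiber, so it is irreducible. It also has an $\calO_C$-point. Theorem~\ref{T:local} therefore gives a nonempty open subset of $B_A(C)$ on which $\rho(\calX_b) \le \rho(\calX_{\bar\eta})$. Since $F$ contains $\Qbar$, it is dense in $C$, so by Lemma~\ref{L:density} this open set contains a point $b \in B_A(F) \subseteq B(k)$. Corollary~\ref{C:semicontinuity} gives the opposite inequality at $b$.
\end{proof}

%**********************************************************************
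\begin{thebibliography}{BBU26}

\bibitem[Amb18]{Ambrosi}
E.~Ambrosi, \emph{Specialization of N\'eron-Severi groups in positive characteristic}, arXiv:1810.06481.

\bibitem[And96]{Andre}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[BBU26]{BBU}
G.~Baldi, G.~Binyamini, and D.~Urbanik, \emph{Algebraic Hodge generic points are dense}, arXiv:2606.08882.

\bibitem[BO83]{BO}
P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology.~I}, Invent. Math. \textbf{72} (1983), 159--199.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Chr18]{Christensen}
A.~Christensen, \emph{Specialization of N\'eron-Severi groups in characteristic $p$}, arXiv:1810.06550.

\bibitem[Del81]{Deligne}
P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle} (r\'edig\'e par L.~Illusie), in \emph{Surfaces alg\'ebriques}, Lecture Notes in Math. \textbf{868}, Springer, 1981, 58--79.

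\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II--IV, Publ. Math. IH\'ES, 1961--1967.

\bibitem[Fu26]{Fu}
Y.~Fu, \emph{A rigid analytic curve can have a dense $p$-adic orbit}, arXiv:2610.12759.

\bibitem[Igu00]{Igusa}
J.~Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. \textbf{14}, 2000.

\bibitem[Kai13]{Kai}
W.~Kai, \emph{Notes on a $p$-adic exponential map for the Picard group}, arXiv:1309.6186.

\bibitem[MP12]{MP}
D.~Maulik and B.~Poonen, \emph{N\'eron-Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206. Numbering and descriptions of proofs refer to arXiv:0907.4781, version dated October~30, 2010.

\bibitem[Mil80]{Milne}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

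\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck, and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann-Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[Ter85]{Terasoma}
T.~Terasoma, \emph{Complete intersections with middle Picard number $1$ defined over $\Q$}, Math. Z. \textbf{189} (1985), 289--296.

\bibitem[Yam11]{Yamashita}
G.~Yamashita, \emph{The $p$-adic Lefschetz $(1,1)$ theorem in the semistable case, and the Picard number jumping locus}, Math. Res. Lett. \textbf{18} (2011), no.~1.

\end{thebibliography}

\end{document}
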